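\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\newcommand{\eop}{\hfill$\Box$\par\vspace{.1in}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A short proof of Langley's theorems on transcendental singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of Langley's two theorems on the singularities of the inverse of a meromorphic function $f$ for which $f^{(k)}/f$ has finite lower order. The argument for indirect singularities is elementary, and yields zeros of $f'$ where the original theorem yields zeros of $f'f^{(k)}$.
\end{abstract}

\section{Introduction and results}

Let $f$ be transcendental and meromorphic in the plane, and let $\gamma$ be a path to infinity along which $f$ has a limit $\alpha\in\C$. For $t>0$ write $C(t)$ for the component of $\{z:|f(z)-\alpha|<t\}$ which contains a tail of $\gamma$. This family of domains is a transcendental singularity of $f^{-1}$ over $\alpha$, and its members are the neighbourhoods of the singularity \cite{BE,Nev}. They are unbounded and nested, and have empty intersection, so that any finite set lies outside $C(t)$ once $t$ is small. Distinct singularities have disjoint neighbourhoods for small $t$. The singularity is direct if $f$ omits $\alpha$ on some $C(t)$; otherwise it is indirect, and every $C(t)$ contains infinitely many $\alpha$-points. For $\alpha=\infty$ these definitions are applied to $1/f$.

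When $f$ has finite lower order $\mu$, the Denjoy-Carleman-Ahlfors theorem \cite{Hay7,Nev} allows at most $\max\{1,2\mu\}$ direct singularities. Indirect singularities are governed by the following result, due to Bergweiler and Eremenko for finite order and to Hinchliffe in general (see also the survey \cite{Er}).

\begin{thm}[\cite{BE,Hin}]\label{thmbe}
If $f$ is transcendental and meromorphic of finite lower order, then every neighbourhood of an indirect singularity of $f^{-1}$ over $\alpha\in\C\cup\{\infty\}$ contains infinitely many zeros of $f'$ at which $f\neq\alpha$.
\end{thm}

Langley \cite{La} transferred the growth hypothesis from $f$ to $f^{(k)}/f$. This is a weaker requirement, by the lemma of the logarithmic derivative \cite{Hay2}.

\begin{thm}[\cite{La}, Theorem 1.4]\label{thmla}
If $f$ is transcendental and meromorphic and $f^{(k)}/f$ has finite lower order for some $k\in\N=\{1,2,\ldots\}$, then every neighbourhood of an indirect singularity of $f^{-1}$ over $\alpha\in\C\cup\{\infty\}$ contains infinitely many zeros of $f'f^{(k)}$ at which $f\neq\alpha$.
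\end{thm}

The proof in \cite{La} builds on \cite{BE,Hin}. It constructs many disjoint sheets of $f^{-1}$, bounds the length of level curves of $z^Nf^{(k)}/f$, counts the components of a sublevel set, controls $f$ on these by Lagrange interpolation, and concludes with harmonic measure estimates. It also needs the next theorem, which is derived in \cite{La} from the Wiman-Valiron theory for direct tracts \cite{BRS}. Here and below $L(r,A)=\min\{|A(z)|:|z|=r\}$.

\begin{thm}\label{thmdir}
Let $f$ be transcendental and meromorphic in the plane, let $k\in\N$, and let $A=f^{(k)}/f$ have lower order $\mu\leq\infty$. Suppose that $f^{-1}$ has $n\geq1$ distinct direct singularities lying over points of $\C\setminus\{0\}$. Then:\\
(i) $\log L(r,A)/\log r\to-\infty$ as $r\to\infty$ outside a set of finite linear measure;\\
(ii) $n\leq2\mu$ if $n\geq2$;\\
(iii) $\mu\geq1/2$ if $n=1$ and some path to infinity avoids a neighbourhood of the singularity.
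\end{thm}

This is \cite[Theorem 1.3]{La}, except that the exceptional set there has finite logarithmic measure. In Section \ref{secdir} the Wiman-Valiron theory is replaced by one application of the maximum principle. The main purpose of this paper is to give a simple proof of Theorem \ref{thmla}, in the following stronger form.

\begin{thm}\label{thmind}
Let $f$ be transcendental and meromorphic in the plane, and suppose that $f^{(k)}/f$ has finite lower order for some $k\in\N$. Then every neighbourhood of an indirect singularity of $f^{-1}$ over $\alpha\in\C\cup\{\infty\}$ contains infinitely many zeros of $f'$ at which $f\neq\alpha$.
\end{thm}

Theorem \ref{thmind} contains Theorems \ref{thmbe} and \ref{thmla}. Its proof uses neither Theorem \ref{thmdir} nor any of the steps listed after Theorem \ref{thmla}. The analytic tools are Koebe's growth and quarter theorems, Cauchy's estimate, the Poisson-Jensen formula and the mean value inequality.

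The idea of exploiting the growth of $\log1/|f'|$ on many disjoint domains is that of \cite{BE}. The difficulty is to confine this function to a neighbourhood of one singularity, and the new point is that this can be done by subtracting an explicit barrier (Lemma \ref{lembar}), with no information about level curves. The order $k$ enters only through a lower bound for $|f'|$ (Lemma \ref{lemlow}), which is why zeros of $f^{(k)}$ play no part.

\begin{cor}\label{cor1}
If $f$ is as in Theorem \ref{thmind} and has finitely many critical values, then every transcendental singularity of $f^{-1}$ is logarithmic, and only finitely many lie over $\C\setminus\{0\}$.
\end{cor}

Here logarithmic means that $f$ is a universal covering from some $C(t)$ onto a punctured disc. The case $k=1$ is \cite[Corollary 1.1]{La}, and the same deduction now works for all $k$. Theorem \ref{thmind} rules out indirect singularities, and Theorem \ref{thmdir} leaves finitely many direct ones over $\C\setminus\{0\}$. Thus $f$ has finitely many critical and asymptotic values, and a transcendental singularity over an isolated point of the set of such values is logarithmic \cite[p.287]{Nev}.

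\section{An example illustrating Theorems \ref{thmdir} and \ref{thmind}}

Let $f(z)=J_0(e^z)$, where $J_0$ is the Bessel function. Then $A=f''/f=-e^{2z}$ has order $1$, whereas $f'/f$ has infinite lower order, since $f$ has about $e^r/\pi$ zeros in $[0,r]$. The negative real axis determines a direct singularity over $1$, and $L(r,A)=e^{-2r}$, in accordance with Theorem \ref{thmdir}. Along the positive real axis $f$ oscillates and tends to $0$. This singularity is indirect, and the real extrema of $f$ are critical points of the kind provided by Theorem \ref{thmind}.

\section{Preliminaries}

Write $D(a,R)=\{z:|z-a|<R\}$ and $B(r,u)=\max\{u(z):|z|\leq r\}$. The notation of Nevanlinna theory is that of \cite{Hay2}. The first two lemmas are standard, the first going back to Nevanlinna, and proofs are included for completeness.

\begin{lem}\label{lemmin}
Let $A\not\equiv0$ be meromorphic in the plane, of lower order less than $\nu<\infty$. Then there are arbitrarily large $R$ such that
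\begin{equation}\label{good}
\{r\in[R,2R]:L(r,A)\geq\exp(-R^\nu)\}\quad\hbox{has measure at least }R/2.
\end{equation}
\end{lem}
\textit{Proof.} Let $c_1,\ldots,c_q$ be the zeros of $A$ in $D(0,3R)$, counted with multiplicity. For $R\leq r\leq2R$ the Poisson-Jensen formula on this disc gives
$$
\log^+\frac1{L(r,A)}\leq5\,m(3R,1/A)+\sum_{p=1}^q\log\frac{6R}{|r-|c_p||}.
$$
The mean over $[R,2R]$ of each term of the sum is bounded by an absolute constant, and $m(3R,1/A)+q=O(T(4R,A)+1)$. Hence the mean of the left side is $o(R^\nu)$ as $R\to\infty$ through a suitable sequence, and (\ref{good}) follows.
\eop

\begin{lem}\label{lemarea}
Let $u_1,\ldots,u_n:D(0,R)\to[0,M]$ be continuous and subharmonic, with no two positive at the same point. Suppose that $r>0$ and $m\in\N$ satisfy $2^mr<R$, and that $B(r,u_j)\geq1$ for each $j$. Then $M\geq(n/4)^m$.
\end{lem}
\textit{Proof.} For $0<2t<R$ let $s_j$ be the area of $\{z\in D(0,2t):u_j(z)>0\}$. The mean value inequality on the discs $D(z,t)$, $|z|\leq t$, gives
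$$
B(t,u_j)\leq\frac{s_j}{\pi t^2}\,B(2t,u_j),\qquad\hbox{where}\quad\sum_{j=1}^n\frac{s_j}{\pi t^2}\leq4.
$$
By the arithmetic-geometric mean inequality, $P(t)=\prod_jB(t,u_j)^{1/n}$ therefore satisfies $P(t)\leq(4/n)P(2t)$. Thus $1\leq P(r)\leq(4/n)^mP(2^mr)\leq(4/n)^mM$.
\eop

\begin{lem}\label{lembar}
Let $g$ be analytic, with $g'\neq0$, on an open set $V\subseteq D(0,R)$, and put
\begin{equation}\label{vdef}
h=\cosh(\operatorname{Re}g)+\cosh(\operatorname{Im}g),\qquad
v=\log\frac1{2R|g'|}-\left(2-\frac{|z|^2}{R^2}\right)h.
\end{equation}
Then $v^+=\max\{v,0\}$ is subharmonic on $V$.
\end{lem}
\textit{Proof.} Differentiation gives $\Delta h=|g'|^2h$ and $|\nabla h|\leq|g'|h$, while $\log|g'|$ is harmonic. Where $v>0$ we have $R|g'|<1/2$, and so
$$
\Delta v=\frac{4h+4\langle z,\nabla h\rangle}{R^2}-\left(2-\frac{|z|^2}{R^2}\right)|g'|^2h
\geq\frac h{R^2}\left(4-4R|g'|-2R^2|g'|^2\right)>0.
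$$
At all other points $v^+$ vanishes, and the mean value inequality is trivial.
\eop

\section{Proof of Theorem \ref{thmdir}}\label{secdir}

Let the singularities lie over $a_1,\ldots,a_n$, with neighbourhoods $C_j(t)$. Take $\delta>0$ so small that $2\delta<|a_j|$, the domains $D_j=C_j(\delta)$ are pairwise disjoint, and $f\neq a_j$ on $D_j$. In case (iii) require also that $D_1$ misses the given path. Put $u_j=\log(\delta/|f-a_j|)$ on $D_j$ and $u_j=0$ elsewhere, so that $u_j$ is continuous, non-constant and subharmonic in the plane.

As in \cite{La}, two classical growth theorems will be used. The first, due to Fuchs \cite{Fu} (see also \cite[Theorem 2.1]{BRS}), states that a function $u_j$ formed in this way from a transcendental meromorphic $f$ satisfies
\begin{equation}\label{fuchs}
B(r,u_j)/\log r\to\infty\quad\hbox{as }r\to\infty.
\end{equation}
The second \cite[Theorems 6.4 and 8.9]{Hay7} concerns any $n$ non-negative, non-constant subharmonic functions $u_j$ in the plane which vanish outside pairwise disjoint domains. If $n\geq2$, or if $n=1$ and $u_1$ vanishes on a path to infinity, then
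\begin{equation}\label{dca}
\liminf_{r\to\infty}\,r^{-n/2}\max_jB(r,u_j)>0.
\end{equation}

\begin{lem}\label{lemwv}
For each $j$, the inequality $L(r,A)\leq\exp(-B(r,u_j)/2)$ holds for all $r\geq1$ outside a set of finite linear measure.
\end{lem}
\textit{Proof.} Drop the index $j$ and write $B(r)=B(r,u)$. For large $m\in\N$ choose $r_m$ with $B(r_m)=m$, and put $\rho=m^{-2}$. Since $\sum m^{-2}<\infty$ it suffices, as in Borel's growth lemma, to consider $r_m\leq r\leq r_{m+1}-\rho$. Then $m\leq B(r)\leq B(r+\rho)\leq m+1$. Take $z_0$ with $|z_0|=r$ and $u(z_0)=B(r)$, and define analytic functions on $\overline D$ by
$$
H(z)=\frac{f(z_0)-a}{f(z)-a},\qquad Q(z)=\frac{H(z)(H(z)-1)}{z-z_0}.
$$
Because $|H|=e^{u-B(r)}$ on $\overline D$, we have $|H|\leq e^{-m}$ on $\partial D$, and $|H(z)|\leq e$ for $z\in\overline D$ with $|z-z_0|\leq\rho$.

Let $D(z_0,d)$ be the largest disc about $z_0$ on which $|H|>1/2$. Its closure lies in $D$, and its boundary contains a point $z_1$ with $|H(z_1)|=1/2$. Hence
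$$
|Q(z_1)|\geq\frac1{4d},\qquad\hbox{whereas}\qquad|Q|\leq\frac{2e^{-m}}d<\frac1{4d}\quad\hbox{on }\partial D.
$$
If $d<\rho$, the maximum principle on $D\cap D(z_0,\rho)$ therefore gives $z\in\overline D$ with $|z-z_0|=\rho$ and $1/(4d)\leq|Q(z)|\leq e(e+1)/\rho<12/\rho$. So $d\geq\rho/48$ in all cases.

On $D(z_0,d)$ we have $|f-a|\leq2\delta e^{-B(r)}$ and $|f|\geq\delta$. Since $B(r)\geq m$ and $m$ is large, Cauchy's estimate yields
$$
|A(z_0)|\leq2\,k!\,(48m^2)^ke^{-B(r)}\leq e^{-B(r)/2}.
$$
\eop

The disc just found is a crude substitute for that of \cite[Theorem 2.2]{BRS}. The function $Q$ has the same shape as the auxiliary function used to prove a maximum principle for unbounded domains in \cite[Section 15.1]{BN}.

Part (i) follows from Lemma \ref{lemwv} and (\ref{fuchs}). For (ii) and (iii) we may assume that $\mu<\nu<\infty$, and $A\not\equiv0$ since $f$ is not a polynomial. By Lemmas \ref{lemmin} and \ref{lemwv} there are arbitrarily large $r$ with $\exp(-r^\nu)\leq L(r,A)\leq\exp(-B(r,u_j)/2)$ for every $j$. Thus (\ref{dca}) gives $n\leq2\nu$, and we let $\nu$ decrease to $\mu$.
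\eop

\section{Singularities with no critical points nearby}

The following proposition treats direct and indirect singularities together.

\begin{prop}\label{prop1}
Let $f$ be transcendental and meromorphic in the plane, and let $A=f^{(k)}/f$ have finite lower order for some $k\in\N$. Then there are only finitely many $a\in\C\setminus\{0\}$ over which $f^{-1}$ has a transcendental singularity with a neighbourhood containing no zeros of $f'$.
\end{prop}

Fix a finite $\nu$ exceeding the lower order of $A$. The next three lemmas concern a single such singularity, over $a$. Let $\delta>0$ be so small that
\begin{equation}\label{delta}
f'\neq0\quad\hbox{and}\quad|f|>\delta\quad\hbox{on }C(3\delta).
\end{equation}
The first lemma is also the starting point of \cite{BE}.

\begin{lem}\label{lemsheet}
Let $0<t\leq\delta$ and $z_0\in C(t)$. Then there exist $c\neq0$ and a univalent function $\phi:D(0,1)\to C(3t)$ such that
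$$
\phi(0)=z_0,\qquad f(\phi(w))=f(z_0)+cw,\qquad\lim_{x\to1-}\phi(x)=\infty.
$$
\end{lem}
\textit{Proof.} Let $\psi$ be the branch of $f^{-1}$ taking $w_0=f(z_0)$ to $z_0$, and let $s$ be the radius of convergence of its Taylor series about $w_0$. Then $f(\psi(w))=w$ on $D(w_0,s)$, so that $\psi$ is univalent there. If $s\geq2t$, then $\psi(D(a,t))$ is a bounded domain containing $z_0$ on whose boundary $|f-a|=t$. This is impossible, as $C(t)$ is connected and unbounded. Hence $s<2t$, and the closure in $\C$ of $\psi(D(w_0,s))$ lies in $C(3t)$.

Let $b=w_0+c$ be a singular point of $\psi$ on its circle of convergence. If $\psi(w)$ had a finite limit point $z^*$ as $w\to b$, then $f(z^*)=b$ and $f'(z^*)\neq0$, and the local inverse of $f$ at $z^*$ would continue $\psi$ analytically to $b$. Thus $\psi(w)\to\infty$ as $w\to b$, and we take $\phi(w)=\psi(w_0+cw)$.
\eop

These maps show that $f'$ is fairly small at some points, but nowhere extremely small.

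\begin{lem}\label{lemsmall}
For every large $r$ there is a point $z\in C(\delta/2)$ with $|z|\leq r$ and $f'(z)=O(r^{-3/2})$.
\end{lem}
\textit{Proof.} Fix one map $\phi$ as in Lemma \ref{lemsheet}, with $t=\delta/6$. By Koebe's growth theorem there is $K>0$ with $|\phi(x)|\leq K(1-x)^{-2}$ on $[0,1)$. Let $x_1<x_2$ be the first points of $[0,1)$ at which $|\phi|$ equals $r/2$ and $r$ respectively. Then $|\phi(x_2)-\phi(x_1)|\geq r/2$, while $x_2-x_1<1-x_1\leq(2K/r)^{1/2}$. So $|\phi'(x)|\geq r^{3/2}/\sqrt{8K}$ for some $x\in[x_1,x_2]$. Take $z=\phi(x)$, where $f'(z)=c/\phi'(x)$.
\eop

\begin{lem}\label{lemlow}
If $R$ is large and satisfies (\ref{good}), then $|f'|\geq\exp(-2R^\nu)$ on $C(\delta)\cap D(0,R)$.
\end{lem}
\textit{Proof.} Let $z_0\in C(\delta)\cap D(0,R)$, and apply Lemma \ref{lemsheet} with $t=\delta$. Since $R$ is large, $D(0,R)$ contains a point outside $C(3\delta)$, which $\phi$ omits. Koebe's quarter theorem therefore gives
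\begin{equation}\label{cbound}
|c|=|\phi'(0)f'(z_0)|\leq8R\,|f'(z_0)|.
\end{equation}
For $0\leq x<1$, the same theorem shows that $\phi(D(x,1-x))$ contains the disc about $\phi(x)$ of radius $(1-x)|\phi'(x)|/4$. On this disc $|f-f(\phi(x))|\leq|c|(1-x)$, so that Cauchy's estimate and (\ref{delta}) give
$$
|A(\phi(x))|^{1/k}\,|\phi'(x)|\leq4\left(\frac{k!\,|c|}\delta\right)^{1/k}(1-x)^{1/k-1}.
$$
We integrate this over $[0,1)$; the integrability of $(1-x)^{1/k-1}$ is used in a similar way in \cite[Section 5]{La}. The path $\sigma=\phi([0,1))$ runs from $D(0,R)$ to infinity, and so, by (\ref{good}),
$$
\frac R2\exp\left(-\frac{R^\nu}k\right)\leq\int_R^{2R}L(r,A)^{1/k}\,dr
\leq\int_\sigma|A(z)|^{1/k}\,|dz|\leq4k\left(\frac{k!\,|c|}\delta\right)^{1/k}.
$$
With (\ref{cbound}) this yields $|f'(z_0)|\geq\eta R^{k-1}\exp(-R^\nu)$, where $\eta>0$ depends only on $k$ and $\delta$. The lemma follows.
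\eop

To prove Proposition \ref{prop1}, take $n$ singularities of the stated kind, over distinct values $a_1,\ldots,a_n$ and with neighbourhoods $C_j(t)$. Choose $\delta$ so that (\ref{delta}) holds for each of them and the discs $D(a_j,\delta)$ are pairwise disjoint. By Lemma \ref{lemmin} there are arbitrarily large $R$ satisfying (\ref{good}). For such $R$, Lemma \ref{lemsmall} gives points $z_j$ with
$$
z_j\in C_j(\delta/2),\qquad|z_j|\leq R^{3/4},\qquad f'(z_j)=O(R^{-9/8}).
$$
On the pairwise disjoint sets $V_j=C_j(\delta)\cap D(0,R)$ put
$$
g_j=R^{1/16}\,(f-f(z_j)),
$$
and define $h_j$ and $v_j$ by (\ref{vdef}). Since $h_j(z_j)=2$ and $Rg_j'(z_j)=O(R^{-1/16})$, we have
\begin{equation}\label{vbig}
v_j(z_j)\geq\frac1{16}\log R-O(1)\geq1.
\end{equation}
In the other direction, Lemma \ref{lemlow} gives
\begin{equation}\label{vsmall}
v_j\leq2R^\nu-h_j\quad\hbox{on }V_j.
\end{equation}
If $\zeta\in\partial V_j\cap D(0,R)$, then $|f(\zeta)-a_j|=\delta$, and so $|f(\zeta)-f(z_j)|>\delta/2$. Since $R$ is large, all points of $V_j$ near $\zeta$ therefore satisfy
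$$
h_j\geq\cosh(|g_j|/2)\geq\cosh(\delta R^{1/16}/4)>2R^\nu,
$$
and so $v_j<0$ there, by (\ref{vsmall}).

By Lemma \ref{lembar}, the function $u_j$ equal to $v_j^+$ on $V_j$ and to $0$ elsewhere is thus continuous and subharmonic on all of $D(0,R)$. In view of (\ref{vbig}) and (\ref{vsmall}), Lemma \ref{lemarea} applies with $r=R^{3/4}$, $M=2R^\nu$ and $m$ the greatest integer such that $2^m<R^{1/4}$. It gives
$$
(n/4)^m\leq2R^\nu\leq2\cdot16^{\nu(m+1)}.
$$
Letting $R$, and hence $m$, tend to infinity shows that $n\leq4\cdot16^\nu$.
\eop

\section{Proof of Theorem \ref{thmind}}

What remains is a covering argument, as in \cite{BE,La}. Let $W(t)=\{w\in\C:0<|w-\alpha|<t\}$ if $\alpha$ is finite, and $W(t)=\{w\in\C:|w|>1/t\}$ if $\alpha=\infty$. Deleting the $\alpha$-points of $f$ from the neighbourhood $C(t)$ leaves a domain $C^*(t)$, which is a component of $f^{-1}(W(t))$.

Suppose that the theorem fails. Then, for small $\varepsilon>0$, we have $f'\neq0$ on $C^*(\varepsilon)$ and $0\notin W(\varepsilon)$. If $f$ tends to $a\in W(\varepsilon)$ along a path to infinity in $C^*(\varepsilon)$, then the small neighbourhoods of the resulting singularity over $a$ lie in $C^*(\varepsilon)$. By Proposition \ref{prop1} there are only finitely many such $a$, and after decreasing $\varepsilon$ there are none.

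The map $f:C^*(\varepsilon)\to W(\varepsilon)$ now has no critical points and no asymptotic values in $W(\varepsilon)$. Hence all paths lift, and it is a covering (see \cite[Proposition 1]{Er}). Because the singularity is indirect, $C(\varepsilon)$ contains infinitely many $\alpha$-points. A small circle about one of them is a loop in $C^*(\varepsilon)$ whose image represents a non-zero element of $\pi_1(W(\varepsilon))\cong\Z$. Every non-trivial subgroup of $\Z$ has finite index, so the covering has a finite number $q$ of sheets. But the open mapping theorem, applied at $q+1$ of the $\alpha$-points, shows that every $w\neq\alpha$ close to $\alpha$ has at least $q+1$ preimages in $C^*(\varepsilon)$. This contradiction completes the proof.
\eop

\end{document}
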